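\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}

\title{\bf\Large Hitting Topological Minor Models in Planar Graphs Needs No Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\F$ be a finite family of graphs. In \textsc{$\F$-TM-Deletion} one must decide whether $k$ vertex deletions suffice to destroy all subdivisions of members of $\F$ in a given $n$-vertex graph. Golovach, Stamoulis, and Thilikos solved the planar case in $2^{\Oh(k^2)}\cdot n^2$ time and also in $2^{\Oh(k)}\cdot n^4$ time. We give a short proof of the bound $2^{\Oh(k)}\cdot n^2$, which implies both. The only non-elementary result that we use is the classical irrelevant vertex theorem for disjoint paths in the plane. A double counting argument lets us work with nested cycles alone, so no grid theorem and no treewidth or branchwidth algorithm is needed.
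\end{abstract}

\section{Introduction}

\subsection{Deletion problems and containment relations}

Every containment relation on graphs and every finite family $\F$ give a deletion problem: remove at most $k$ vertices from a graph so that no member of $\F$ is contained in what is left. With $k$ as the parameter, the problem is fixed parameter tractable for subgraphs, by branching~\cite{Cai}, and for minors, by the Graph Minors series~\cite{RS13,RS20}. We are concerned with a relation to which neither argument applies. A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. The corresponding problem is \textsc{$\F$-TM-Deletion}. We write $\mathbf{tm}_\F(G)$ for the least number of deletions needed, and $h(\F)$ for the largest number of vertices or edges in a member of $\F$.

The case $k=0$ was settled by Grohe, Kawarabayashi, Marx, and Wollan~\cite{GKMW}. For planar inputs, Golovach, Stamoulis, and Thilikos~\cite[Theorem~1.1]{GST} showed that $\mathbf{tm}_\F(G)\le k$ can be decided within either of the time bounds
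\begin{equation}\label{eq:old}
2^{\Oh_h(k^2)}\cdot n^2\qquad\text{and}\qquad \Oh(k\cdot n^4)+\Oh_h(n^4)+2^{\Oh_h(k)}\cdot n^2,
\end{equation}
where $h=h(\F)$. Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi~\cite{FLPSZ} proved fixed parameter tractability on all graphs; on planar graphs their dependence on $k$ is doubly exponential. Tractability on planar graphs also follows from meta-theorems for first-order logic with disjoint paths predicates~\cite{GSTlogic,SSSTV}. As far as we know, the proof in~\cite{GST} is the only one that gives~\eqref{eq:old}.

That proof has several substantial ingredients. It finds a wall whose interior has small treewidth, using the grid theorem and algorithms for treewidth and minor testing. It reroutes models with a combing theorem, proved in a separate paper~\cite{GSTcomb} (see~\cite{CGKTW} for a later proof). Its dynamic programming needs a linear bound on the size of representatives, which comes from~\cite{BST1,BST4} through bidimensionality and protrusion decompositions.

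\subsection{Our contribution}

We prove the following theorem without these ingredients. It implies both bounds in~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
Given a finite family $\F$ of graphs, $k\in\NN$, and a planar graph $G$ on $n$ vertices, one can decide in $2^{\Oh_h(k)}\cdot n^2$ time whether $\mathbf{tm}_\F(G)\le k$, where $h=h(\F)$. If so, a deletion set of size at most $k$ is found within the same time.
\end{theorem}

Apart from elementary facts on plane graphs, we rely only on the irrelevant vertex theorem for disjoint paths in the plane (Proposition~\ref{prop:linkage}). The proof in~\cite{GST} depends on this kind of rerouting as well, through the combing theorem.

Call a graph \emph{free} if it has no member of $\F$ as a topological minor. For $R\subseteq V(G)$, a \emph{solution} of $(G,R,k)$ is a set $S\subseteq R$ such that $|S|\le k$ and $G-S$ is free. The \emph{depth} of a plane graph is the largest number of pairwise disjoint nested cycles in it, and $|G|=|V(G)|+|E(G)|$. Instances of depth $\Oh_h(k)$ will be solved by dynamic programming. All others can be made smaller.

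\begin{theorem}\label{thm:reduce}
There are a computable function $f:\NN\to\NN$ and an algorithm as follows.

\smallskip\noindent{\bf Reduce}$(\F,k,G,R)$\\
{\sl Input:} a finite family $\F$ with $h=h(\F)$, $k\in\NN$, a plane graph $G$ of depth at least $f(h)\cdot(k+1)$, and $R\subseteq V(G)$.\\
{\sl Output:} a plane graph $G'$ with $|G'|<|G|$ and a set $R'\subseteq R\cap V(G')$ such that
\begin{itemize}
\item if $(G,R,k)$ has a solution, then so does $(G',R',k)$, and
\item every solution of $(G',R',k)$ is a solution of $(G,R,k)$.
\end{itemize}
The running time is $2^{\Oh_h(k)}\cdot|G|$.
\end{theorem}

\subsection{High level description of the algorithm}

An \emph{annulus} is the part of a plane graph between the first and the last of a sequence of nested cycles. In this outline, ``bounded'' and ``thick'' refer to functions of $h$ alone.

\paragraph{Necks.}
Suppose that many disjoint paths cross a thick annulus. Together with its cycles, they surround each edge in the middle of the annulus many times. Hence a model with no branch vertex in the annulus can avoid that edge. We delete such edges until a closed curve through boundedly many vertices goes around the annulus. We call this curve a \emph{neck}. This weak form of combing is all that we need. By choosing the place of the neck among boundedly many candidates, we make the deletions safe for all models. If two parts between necks behave alike, the annulus can be shortened.

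\paragraph{Counting behaviors.}
Consider graphs drawn in a disk with $t$ vertices on its boundary. Since thick annuli can be shortened, a smallest such graph with a given behavior has bounded depth. A short curve therefore splits it in a balanced way, and a recurrence shows that there are only $2^{\Oh_h(t)}$ behaviors. This makes the obvious dynamic programming single-exponential.

\paragraph{An annulus that a solution avoids.}
Let $S$ be the lexicographically first solution of minimum size. If $S$ avoids a thick annulus, then the part of $S$ inside it is one of boundedly many sets, which we can compute. Their union has $\Oh_h(k)$ vertices. In~\cite{GST} such vertices are marked for each of $k+1$ annuli. This gives $\Oh_h(k^2)$ marks, and the two dimensions of a wall of height $\Oh_h(k)$ are needed to find an unmarked area. We take $2k+1$ annuli instead. A deep vertex of $S$ is then marked by a \emph{majority} of them, and only $\Oh_h(k)$ vertices can have a majority. So $\Oh_h(k)$ further nested annuli include one that $S$ avoids, and we shorten that one.

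\paragraph{Ideas taken from earlier work.}
The set $R$, the exchange of partial solutions inside an untouched annulus, and the use of $h+1$ annuli to avoid the branch vertices all come from~\cite{GST}. Our patterns are a variant of the folios of~\cite{RS13,GKMW}. Fixing one model per pattern and working away from its branch vertices is in the spirit of~\cite{GKMW,FLPSZ}, and replacing a part by a smaller equivalent one is standard~\cite{meta}. Single-exponential dynamic programming along closed curves is due to~\cite{DPBF} and was applied to deletion problems of this kind in~\cite{BST1,GST}. The layers of an embedded graph are used to locate irrelevant vertices in~\cite{GKST}, for a class of problems that does not include ours.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:annuli} constructs necks and shortens annuli, and Section~\ref{sec:dp} contains the dynamic programming. The two subroutines of {\bf Reduce} are in Section~\ref{sec:sub}. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:disc} has closing remarks.

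\section{Definitions and preliminaries}\label{sec:prelim}

From now on $\F$ is a finite family of simple graphs and $h=h(\F)$. By $\Oh_h(x)$ we mean a quantity that is at most $g(h)\cdot(x+1)$ for some computable function $g$.

\subsection{Basic concepts on plane graphs}

Our graphs have no loops but may have parallel edges. To \emph{dissolve} a vertex of degree two is to replace it and its two edges by a single edge. A \emph{model} in $G$ is a subgraph that is a subdivision of some $H\in\F$, and its \emph{branch vertices} are those corresponding to $V(H)$. So a model consists of at most $h$ branch vertices and at most $h$ paths between them.

We view the plane as the sphere with a point removed. Drawings are stored combinatorially, so that cutting and gluing take linear time. A \emph{$G$-curve} is a simple curve that meets the drawing of $G$ only in vertices. A \emph{noose} is a closed $G$-curve.

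\paragraph{Nested cycles and annuli.}
A sequence $C_1,\dots,C_r$ of disjoint cycles of a plane graph is \emph{nested} if each $C_{i+1}$ lies inside $C_i$. For $r\ge2$ it defines an \emph{$r$-annulus} $A$, which consists of all vertices and edges drawn in the closed region between $C_1$ and $C_r$. A noose \emph{goes around} $A$ if it lies in this region and separates the inside of $C_r$ from the outside of $C_1$. By grouping consecutive cycles, we can \emph{split} an $(mr)$-annulus into $m$ disjoint $r$-annuli. We always list them from the outside inwards.

A \emph{host} of $A$ is any graph on the sphere whose part in the region of $A$ is exactly $A$. If $G$ is a host of $A$ and $S\cap V(A)=\emptyset$, then $G-S$ is also a host of $A$.

The next result goes back to Robertson and Seymour~\cite{RS7}. In this form it is the case of the sphere in~\cite[Theorem~1.4]{GHR}; see also~\cite{AKKLST}. One can take $\ell(h)=2^{\Oh(h)}$ by~\cite[Theorem~1]{Maz}.

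\begin{proposition}\label{prop:linkage}
There is a computable function $\ell$ with the following property. Let $x$ be a vertex of a plane graph $G$ that lies inside $\ell(h)$ nested cycles. Consider at most $h$ disjoint paths of $G$, possibly with one vertex, whose ends lie outside the outermost of these cycles. Then $G-x$ has disjoint paths joining the same pairs of ends.
\end{proposition}

We also use two elementary dualities between curves and disjoint cycles or paths; see, e.g., \cite[Section~3]{WZ}. The first comes from breadth-first search in the vertex--face incidence graph. The second is Menger's theorem together with the fact that a minimal separator lies on a noose.

\begin{proposition}\label{prop:dual}
\leavevmode
\begin{enumerate}
\item[(a)] Let $x$ be a vertex of a plane graph $G$, and let $Z$ be a face of $G$ or a connected subgraph of $G-x$. If every $G$-curve from $x$ to $Z$ contains at least $p$ vertices outside $Z\cup\{x\}$, then $G$ has $p$ disjoint cycles, each of which avoids $x$ and $Z$ and separates them. The depth of $G$ can be computed in linear time, and the $r$ innermost cycles of a longest nested sequence in $\Oh(r\cdot|G|)$ time.
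\item[(b)] If an annulus $A$ does not have $q$ disjoint paths between its first and last cycles, then some noose with fewer than $q$ vertices goes around $A$. It can be found in $\Oh(q\cdot|A|)$ time.
\end{enumerate}
\end{proposition}

\subsection{Patches, rings, and their types}

A \emph{patch} is a graph drawn in a closed disk so that it meets the boundary only in vertices. These vertices are its \emph{terminals}, and they are numbered clockwise. If patches $D$ and $F$ have the same number of terminals, then $F\oplus D$ is the graph on the sphere obtained by turning $F$ over and gluing the two disks, identifying equally numbered terminals. Every noose cuts a graph on the sphere into two patches in this way.

A \emph{ring} is defined likewise, but is drawn between two disjoint closed curves and has terminals on both. Filling the outer and inner sides of a ring $P$ with patches $F$ and $F'$ gives a graph $F\oplus P\oplus F'$. Filling only the inner side gives a patch $P\oplus F'$.

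\paragraph{Patterns.}
A patch with $t$ terminals is \emph{small} if it is simple and has at most $t+h$ vertices. We identify small patches that are isomorphic as graphs with numbered terminals. There are $2^{\Oh_h(t)}$ of them. Indeed, the edges between terminals form a subgraph of one of the at most $4^t$ triangulations of a $t$-gon, and each other vertex has at most $2^{t+h}$ possible neighborhoods. With a planarity test, they can be listed in $2^{\Oh_h(t)}$ time.

A \emph{pattern} of a patch $D$ is a small patch obtained by taking a subgraph of $D$ that contains all terminals and dissolving some non-terminal vertices. We treat a graph on the sphere as having no terminals. Thus it is free if and only if none of its patterns is in $\F$.

\begin{lemma}\label{lem:pattern}
Let $K$ be a patch or a graph on the sphere, and let $D$ be a patch cut out of $K$ by a noose. The patterns of $K$ are exactly the patterns of the graphs obtained from $K$ by replacing $D$ with a pattern of $D$.
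\end{lemma}

\begin{proof}
Each of these graphs arises from a subgraph of $K$ by dissolving non-terminals, so its patterns are patterns of $K$. Conversely, let a pattern of $K$ arise from a subgraph $M$ by dissolving all vertices outside a set $T$. Take $M\cap D$, add the terminals of $D$, and dissolve the non-terminals of $D$ that are not in $T$. At most $h$ non-terminals remain. There are no loops or parallel edges, because every cycle of $M$ has at least three vertices in $T$. So we get a pattern of $D$, and the given pattern of $K$ survives when it replaces $D$.
\end{proof}

\paragraph{Types.}
The \emph{type} of a patch $D$ consists of its number of terminals and the set of small patches $F$ for which $F\oplus D$ is free. The \emph{type} of a ring $P$ consists of its two numbers of terminals and the set of pairs $(F,F')$ of small patches for which $F\oplus P\oplus F'$ is free. By Lemma~\ref{lem:pattern}, applied to $F$ and $F'$, the type also determines whether these graphs are free when $F$ and $F'$ are arbitrary patches. This proves the following.

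\begin{lemma}\label{lem:replace}
Replace a patch or a ring within $K$ by one of the same type. If $K$ is a graph on the sphere, this does not change whether $K$ is free. If $K$ is a patch, it does not change the type of $K$.
\end{lemma}

\paragraph{Constants.}
Put $p=\ell(h)$ and $q=2p+2$. Let $s$ be the number of ordered pairs of small patches with at most $q$ terminals each, and put
\[
N=(q+1)^2\,2^s,\qquad m=2(h+1)+(h+1)^2sh+1,\qquad r_1=mq,\qquad r_2=(N+2)r_1 .
\]
All these numbers are computable from $h$. Patches with at most $q$ terminals have at most $N$ types, and so do rings with at most $q$ terminals on each side. A \emph{neck} of an annulus is a noose with at most $q$ vertices that goes around it.

\section{Rerouting topological minors inside annuli}\label{sec:annuli}

In this section we show that every $r_2$-annulus can be made smaller. The edges that we delete from an annulus never belong to its defining cycles, so what remains is again an annulus.

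\subsection{Creating a neck}

We first deal with models that only pass through the annulus.

\begin{lemma}\label{lem:comb}
Given a $q$-annulus $B$, one can find in $\Oh_h(|B|)$ time a set $E\subseteq E(B)$ and a neck of $B-E$ with the following property. If a host $G$ of $B$ has a model with no branch vertex in $B$, then $G-E$ has a model with the same branch vertices.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_q$ be the cycles of $B$, and let $e_1,\dots,e_z$ be the edges whose interiors lie strictly between $C_{p+1}$ and $C_{p+2}$. Deleting all of them separates $C_1$ from $C_q$. Let $i\ge0$ be least such that $B-\{e_1,\dots,e_i\}$ does not have $q$ disjoint $C_1$--$C_q$ paths, and put $E=\{e_1,\dots,e_i\}$. Proposition~\ref{prop:dual}(b) gives a neck of $B-E$.

To find $i$, remove all $z$ edges and put them back in reverse order, while running the augmenting path algorithm until it has $q$ paths. After an insertion, the current search of the residual network is simply resumed. It is restarted only after an augmentation, so the total time is $\Oh(q\cdot|B|)$.

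We delete the edges of $E$ one at a time. Let $j\le i$, let $B'=B-\{e_1,\dots,e_{j-1}\}$, and consider a model in a host of $B'$ whose set $T$ of branch vertices avoids $B'$. It suffices to reroute this model away from $e_j$. Subdivide $e_j$ by a vertex $x$. By the choice of $i$, there are disjoint $C_1$--$C_q$ paths $P_1,\dots,P_q$ in $B'$, which we take to meet $C_1\cup C_q$ only in their ends. Number them cyclically so that $x$ is on $P_1$ or between $P_1$ and $P_2$, and put
\[
Z=C_1\cup C_q\cup P_{p+2}.
\]
Follow a $B'$-curve from $x$ until it first reaches $Z$. If it arrives at $C_1$, it has met $C_2,\dots,C_{p+1}$. If it arrives at $C_q$, it has met $C_{p+2},\dots,C_{q-1}$. Otherwise it has met all of $P_2,\dots,P_{p+1}$ or all of $P_{p+3},\dots,P_q$. In each case it has passed through $p$ vertices outside $Z\cup\{x\}$. By Proposition~\ref{prop:dual}(a), $p$ disjoint cycles of $B'$ separate $x$ from $Z$. They bound nested disks around $x$ that lie strictly between $C_1$ and $C_q$.

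Removing $T$ from the model leaves at most $h$ disjoint paths. Their ends are neighbors of $T$, so they do not lie strictly between $C_1$ and $C_q$. By Proposition~\ref{prop:linkage}, applied to the host with $T$ removed, the paths can be rerouted to avoid $x$. Joining them to $T$ as before gives a model that avoids $e_j$.
\end{proof}

In a thicker annulus, the condition on the branch vertices can be dropped.

\begin{lemma}\label{lem:neck}
For every $r_1$-annulus $A$ there are a set $E\subseteq E(A)$ and a neck of $A-E$ such that, for every host $G$ of $A$, the graph $G$ is free if and only if $G-E$ is free.
\end{lemma}

\begin{proof}
Split $A$ into $q$-annuli $B_1,\dots,B_m$. Let $E_i$ and $\nu_i$ be the edge set and the neck that Lemma~\ref{lem:comb} gives for $B_i$. Below, $a$ ranges over the first $h+1$ indices, $b$ over the last $h+1$, and $j$ over the remaining $(h+1)^2sh+1$. Let $P_{a,b}$ be the ring of $A-E_a-E_b$ between $\nu_a$ and $\nu_b$. We claim that for some $j$,
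\begin{equation}\label{eq:good}
P_{a,b}-E_j\text{ has the same type as }P_{a,b}\text{ for all $a$ and $b$.}
\end{equation}
For all $a,b$ and all small $F,F'$ such that $F\oplus P_{a,b}\oplus F'$ is not free, fix one model in this graph. These models have at most $(h+1)^2sh$ branch vertices in total, so some $B_j$ contains none of them. Each of these graphs is a host of $B_j$, so by Lemma~\ref{lem:comb} it is still not free after $E_j$ is deleted. Deleting edges from a free graph leaves it free. This proves~\eqref{eq:good}.

We take $E=E_j$ and the neck $\nu_j$. Suppose that a host $G$ of $A$ has a model. Its branch vertices avoid some $B_a$ and some $B_b$. By two applications of Lemma~\ref{lem:comb}, $G-E_a-E_b$ is not free. By~\eqref{eq:good} and Lemma~\ref{lem:replace}, neither is $G-E_a-E_b-E_j$. Hence $G-E$ is not free. The converse is trivial.
\end{proof}

\subsection{Shortening an annulus}

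\begin{lemma}\label{lem:shrink}
For every $r_2$-annulus $A$ there is a graph $A'$ with $|A'|<|A|$, drawn in the same region and with the same two boundary cycles, such that replacing $A$ by $A'$ in any host does not change whether the host is free.
\end{lemma}

\begin{proof}
Split $A$ into $r_1$-annuli $A_0,\dots,A_{N+1}$ and apply Lemma~\ref{lem:neck} to each. If one of the resulting edge sets is non-empty, delete it from $A$. Otherwise each $A_i$ itself has a neck $\nu_i$. For $1\le i\le N+1$, let $P_i$ be the ring between $\nu_0$ and $\nu_i$. Two of these rings, $P_i$ and $P_j$ with $i<j$, have the same type. The ring $P_j$ contains $P_i$ and also the edges of the last cycle of $A_i$, which are not in $P_i$. Replace $P_j$ by a copy of $P_i$ and apply Lemma~\ref{lem:replace}.
\end{proof}

\section{The dynamic programming}\label{sec:dp}

We now solve the problem on patches of small depth. We decompose a patch along short nooses, use the decomposition to count types, and then keep one partial solution for each type.

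\subsection{Decomposing a patch}

The following is the classical construction from a spanning tree and its dual tree (cf.~\cite{RS3}).

\begin{lemma}\label{lem:decomp}
Let $D$ be a patch of depth at most $d$ with $t$ terminals, drawn in a disk $\Delta$. In $\Oh((t+d+1)(|D|+1))$ time one can construct a rooted tree with $\Oh(|D|+1)$ nodes, and for each node $e$ a disk $\Delta_e\subseteq\Delta$ bounded by a noose, such that the patches $D_e=D\cap\Delta_e$ satisfy the following.
\begin{enumerate}
\item[(i)] The disk of the root is $\Delta$. Each node $e$ has at most three children, and their disks lie in $\Delta_e$ and have disjoint interiors. The patch $D_e$ is the union of their patches, at most one more edge, and at most two more vertices.
\item[(ii)] Each $D_e$ has at most $t+2d+4$ terminals. If $e$ is not the root and $\Delta_e$ contains at least two terminals of $D$, then $\Delta_e$ is cut off from $\Delta$ by a $D$-curve that has at most $2d+4$ vertices and meets the boundary of $\Delta$ exactly in its two ends.
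\end{enumerate}
\end{lemma}

\begin{proof}
Turn the boundary of $\Delta$ into a cycle $C$ through the terminals and three auxiliary vertices. Add auxiliary edges between distinct components of $D\cup C$ until it is connected; this splits no face. Put a new vertex in each face within $\Delta$ and join it to every corner of that face. Let $Q$ be the graph formed by these last edges and $C$. Every cycle of $Q$ is a noose of $D$. Each face of $Q$ within $\Delta$ has at most four sides, contains at most one edge of $D$, and is incident with at most two vertices of $D$.

By Proposition~\ref{prop:dual}(a), each vertex of $D$ is joined to the boundary of $\Delta$ by a $D$-curve through at most $d$ other vertices. So all vertices of $Q$ are within distance $2d+3$ of $C$, and a shortest path to $C$ contains at most $d+2$ vertices of $D$. Fix an edge $e_0$ of $C$. Let $T$ be the spanning tree of $Q$ formed by $C-e_0$ and a breadth-first forest grown from $V(C)$.

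Our nodes are the edges $e$ of $Q$ outside $T$, and $\Delta_e$ is the disk bounded by the cycle in $T+e$. The duals of these edges form a spanning tree of the dual of $Q$. If we root this tree at the face outside $\Delta$, then $\Delta_e$ is made up of the faces below $e$. The children of $e$ are the other non-tree edges on the face immediately below $e$, and the root is $e_0$. This gives~(i). For $e\ne e_0$, the boundary of $\Delta_e$ consists of $e$, two paths of the forest, and, if it meets $C$ in more than one vertex, a subpath of $C$. This gives~(ii).
\end{proof}

\subsection{Bounding the number of types}

\begin{lemma}\label{lem:count}
The number $\tau(t)$ of types of patches with $t$ terminals is $2^{\Oh_h(t)}$.
\end{lemma}

\begin{proof}
Put $c=2r_2+4$. Choose $t_0=\Oh(c^2)$ such that every $t>t_0$ satisfies $t>7c$ and $3\log_2t+2c\le0.3\sqrt t$. Let $t>t_0$, and let $D$ be a patch with $t$ terminals for which $|D|$ is minimum within its type. By Lemma~\ref{lem:shrink}, applied to the hosts $F\oplus D$, the patch $D$ contains no $r_2$-annulus. So its depth is less than $r_2$.

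Apply Lemma~\ref{lem:decomp} and take a lowest node whose disk contains more than $t/2$ terminals of $D$. By~(i), the disk of one of its children contains at most $t/2$ and at least $(t/2-2)/3\ge t/7$ of them. By~(ii), a curve with at most $c$ vertices cuts $D$ into two patches whose numbers of terminals satisfy
\begin{equation}\label{eq:split}
t/7\le t_1,t_2\le 6t/7+c<t\qquad\text{and}\qquad t\le t_1+t_2\le t+2c .
\end{equation}
Each end of the curve is at one of the $t$ terminals or in one of the $t$ gaps between them. These two positions and the number of vertices on the curve describe how the two patches are glued, which leaves at most $4t^2(c+1)\le t^3$ possibilities. By Lemma~\ref{lem:replace}, the gluing and the types of the two patches determine the type of $D$. Therefore
\[
\tau(t)\le t^3\cdot\max\{\tau(t_1)\,\tau(t_2) : t_1,t_2\text{ satisfy~\eqref{eq:split}}\}.
\]

For a given number of terminals, a type is a set of small patches. So we can compute from $h$ an $\alpha\ge1$ such that $\log_2\tau(t)\le\alpha(t-\sqrt t)$ for $2\le t\le t_0$. This bound extends to all $t>t_0$ by induction. Indeed, \eqref{eq:split} and concavity give $\sqrt{t_1}+\sqrt{t_2}\ge\sqrt{t/7}+\sqrt{6t/7}\ge1.3\sqrt t$, and hence
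\[
\log_2\tau(t)\le3\log_2t+\alpha\bigl(t+2c-1.3\sqrt t\bigr)\le\alpha\bigl(t-\sqrt t\bigr).\qedhere
\]
\end{proof}

\subsection{Computing least partial solutions}

Number the vertices of the graph at hand. We order vertex sets by size, and sets of equal size by declaring $X<X'$ when the highest-numbered vertex of their symmetric difference is in $X'$. This is a total order, and
\begin{equation}\label{eq:order}
X<X'\ \text{ implies }\ X\cup Y<X'\cup Y\quad\text{whenever $Y$ is disjoint from $X\cup X'$.}
\end{equation}
The \emph{key} of a vertex set $X$ in a patch $D$ is the pair formed by the set of terminals in $X$ and the type of $D-X$.

\begin{lemma}\label{lem:dp}
There is an algorithm as follows.

\smallskip\noindent{\bf Compute\_Table}$(k,D,R)$\\
{\sl Input:} $k\in\NN$, a patch $D$ with $t$ terminals and depth at most $d$, and $R\subseteq V(D)$.\\
{\sl Output:} every key attained by a set $X\subseteq R$ with $|X|\le k$, together with the least such $X$.

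\smallskip\noindent The running time is $2^{\Oh_h(t+d)}\cdot(k+1)(|D|+1)$. For $k=0$, the algorithm computes the type of $D$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decomp} and put $w=t+2d+4$. From the leaves to the root, we compute the table of each $D_e$ for the set $R\cap V(D_e)$. With each set $X$ in the table we store all patterns of $D_e-X$. By Lemma~\ref{lem:count}, a table has $2^{\Oh_h(w)}$ entries, and each entry has $2^{\Oh_h(w)}$ patterns.

Let $X$ belong to the table of $D_e$, and let $e'$ be a child of $e$. Then $X\cap V(D_{e'})$ belongs to the table of $D_{e'}$. Otherwise we could exchange it for a set that precedes it and has the same key in $D_{e'}$. The exchange only affects vertices in the interior of $\Delta_{e'}$. It preserves the key in $D_e$ by Lemma~\ref{lem:replace}, and it decreases $X$ by~\eqref{eq:order}, a contradiction.

It is therefore enough to try the sets $X\subseteq R\cap V(D_e)$ of size at most $k$ that meet the patch of each child in a set from its table. By Lemma~\ref{lem:decomp}(i), there are $2^{\Oh_h(w)}$ of them. For each such $X$, replace the patches of the children in $D_e-X$ by their stored patterns, in all $2^{\Oh_h(w)}$ ways. Each resulting graph has $\Oh_h(w)$ vertices and edges, so we can list its patterns by brute force in $2^{\Oh_h(w)}$ time. By Lemma~\ref{lem:pattern}, this yields exactly the patterns of $D_e-X$. By the same lemma, $F\oplus(D_e-X)$ is free if and only if $F\oplus J$ is free for every pattern $J$ of $D_e-X$. We test this by brute force for every small $F$, which gives the key of $X$. Finally, we keep the least set found for each key. The time per node is $2^{\Oh_h(w)}\cdot(k+1)$.
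\end{proof}

\section{The two subroutines of the reduction}\label{sec:sub}

The first subroutine carries out the constructions of Section~\ref{sec:annuli}. The second finds a place where they can be applied safely.

\subsection{Computing necks and shortened annuli}

\begin{lemma}\label{lem:alg}
If the annulus $A$ has depth at most $d$, then the edge set and the neck of Lemma~\ref{lem:neck}, or the graph $A'$ of Lemma~\ref{lem:shrink}, can be computed in $2^{\Oh_h(d)}\cdot|A|$ time.
\end{lemma}

\begin{proof}
For Lemma~\ref{lem:neck}, run the algorithm of Lemma~\ref{lem:comb} on each $B_i$ and take any $j$ that satisfies~\eqref{eq:good}. For Lemma~\ref{lem:shrink}, do this for each $A_i$ and, if no edge is deleted, compare the types of the rings $P_i$. So we only need the types of $\Oh_h(1)$ rings $P$, each a subgraph of $A$ with at most $q$ terminals on either side. The type of $P$ can be read off from the types of the patches $P\oplus F'$ with $F'$ small. Deleting the at most $q+h$ vertices of $F'$ from such a patch leaves a subgraph of $A$, so the patch has depth at most $d+q+h$. Lemma~\ref{lem:dp} with $k=0$ computes its type.
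\end{proof}

\subsection{Finding an annulus that a solution avoids}

Put $d_0=(2k+1)r_1+(2Nk+1)r_2$, so that $d_0=\Oh_h(k)$.

\begin{lemma}\label{lem:vote}
There is an algorithm as follows.

\smallskip\noindent{\bf Find\_Avoided\_Annulus}$(k,G,R,\mathcal C)$\\
{\sl Input:} $k\in\NN$, a plane graph $G$, a set $R\subseteq V(G)$, and a nested sequence $\mathcal C$ of $d_0$ cycles such that the part of $G$ in the closed disk bounded by the first of them has depth $d_0$.\\
{\sl Output:} an $r_2$-annulus $A$ defined by cycles of $\mathcal C$ such that, if $(G,R,k)$ has a solution, then it has one disjoint from $V(A)$.

\smallskip\noindent The running time is $2^{\Oh_h(k)}\cdot|G|$.
\end{lemma}

\begin{proof}
The first $(2k+1)r_1$ cycles define disjoint $r_1$-annuli $A_1,\dots,A_{2k+1}$. The remaining cycles define $2Nk+1$ disjoint $r_2$-annuli, which are the \emph{candidates} for $A$.

For each $i$, compute the edge set $E_i$ and the neck of $A_i-E_i$ given by Lemma~\ref{lem:neck}. Let $D_i$ be the patch of $G-E_i$ inside this neck, and let $R_i$ consist of the vertices of $R$ strictly inside the last cycle of $A_i$. Let $U_i$ be the union of the sets returned by {\bf Compute\_Table}$(k,D_i,R_i)$. Both $A_i$ and $D_i$ have depth at most $d_0$, so by Lemmas~\ref{lem:alg} and~\ref{lem:dp} all this takes $2^{\Oh_h(k)}\cdot|G|$ time.

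The set $R_i$ contains no terminal of $D_i$. Hence the table has at most $N$ entries, and $|U_i|\le Nk$. The candidates are disjoint and
\[
\sum_i|U_i|\le(2k+1)Nk<(k+1)(2Nk+1),
\]
so some candidate $A$ meets at most $k$ of the sets $U_i$. We return this $A$.

Suppose that $(G,R,k)$ has a solution, and let $S$ be the least one. We claim that
\begin{equation}\label{eq:vote}
S\cap V(A_i)=\emptyset\quad\text{implies}\quad S\cap R_i\subseteq U_i .
\end{equation}
Let $X=S\cap R_i$, which in this case equals $S\cap V(D_i)$. Let $X'\le X$ be the set in the table with the same key, and put $S'=(S\setminus X)\cup X'$. The graph $G-E_i-S$ is free. By Lemma~\ref{lem:replace}, so is $G-E_i-S'$. Since $G-S'$ is a host of $A_i$, Lemma~\ref{lem:neck} shows that $G-S'$ is free. Thus $S'$ is a solution. By~\eqref{eq:order} and the choice of $S$, we have $X'=X$, which proves~\eqref{eq:vote}.

As $|S|\le k$, the set $S$ avoids at least $k+1$ of the annuli $A_i$. A vertex of $S\cap V(A)$ would lie in every $R_i$, and so, by~\eqref{eq:vote}, in at least $k+1$ of the sets $U_i$. By the choice of $A$, there is no such vertex.
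\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Put $f(h)=2r_1+2Nr_2$, so that $G$ has depth at least $d_0$. Let $\mathcal C$ consist of the $d_0$ innermost cycles of a longest nested sequence. The part of $G$ in the closed disk bounded by the first cycle of $\mathcal C$ has depth exactly $d_0$, since otherwise $G$ would have a longer nested sequence.

Let $A$ be the annulus returned by {\bf Find\_Avoided\_Annulus}$(k,G,R,\mathcal C)$, and put $R'=R\setminus V(A)$. By Lemma~\ref{lem:vote}, if $(G,R,k)$ has a solution, then so does $(G,R',k)$. Let $G'$ be obtained from $G$ by replacing $A$ with the graph $A'$ of Lemma~\ref{lem:shrink}. Then $|G'|<|G|$. For every $S\subseteq R'$, the graph $G-S$ is a host of $A$, so $G-S$ is free if and only if $G'-S$ is. Hence $(G,R',k)$ and $(G',R',k)$ have the same solutions. The running time follows from Proposition~\ref{prop:dual}(a) and Lemmas~\ref{lem:alg} and~\ref{lem:vote}.
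\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw $G$ in the plane and put $R=V(G)$. The input graph is simple, so $|G|=\Oh(n)$. Apply {\bf Reduce} as long as the depth is at least $f(h)\cdot(k+1)$. Each call decreases $|G|$, so there are $\Oh(n)$ calls, and each takes $2^{\Oh_h(k)}\cdot n$ time.

Regard the final graph as a patch without terminals and run {\bf Compute\_Table} on it, which takes $2^{\Oh_h(k)}\cdot n$ time. A patch without terminals is free if and only if its type contains the empty patch. So the table shows whether the final instance has a solution, and contains one if it does. By Theorem~\ref{thm:reduce}, the answer and the solution are valid for the original graph.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The dependence on \texorpdfstring{$h$}{h}}
There are $2^{\Oh(h(t+h))}$ small patches with $t$ terminals. With $\ell(h)=2^{\Oh(h)}$, the numbers $s$ and $r_1$ are at most doubly exponential in $h$, and $N$, $r_2$, and $t_0$ are at most triply exponential. The constant $\alpha$ of Lemma~\ref{lem:count} adds one more level. The running time is therefore
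\[
2^{(k+1)\cdot2^{2^{2^{2^{\Oh(h)}}}}}\cdot n^2,
\]
and the tower has the same height as in the estimate of~\cite[Section~6.1]{GST}.

\subsection{Open problems}
Each call of {\bf Reduce} may remove only one edge. Can many annuli be handled at once, perhaps as in~\cite{GKST}, to reach $2^{\Oh_h(k)}\cdot n$ time? Also, the authors of~\cite{GST} extend their planar theorem to graphs of bounded Euler genus. We have not treated that extension, and it would be interesting to know whether it has an equally short proof.

\end{document}
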